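# Pursuit-Evasion in Graphs: Short Proofs for Zombies and Lazy Zombies

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A zombie is a cop that must step along a shortest path to the robber, now called the survivor, in every round. A lazy zombie may also wait. Bose, De Carufel and Shermer proved that some outerplanar graphs on $23k+1$ vertices require $k$ zombies, although two cops suffice. We derive this theorem from one observation about girth, which replaces their turn-by-turn simulation. The same observation gives 2-connected outerplanar examples on $25k-1$ vertices and planar examples on $10k+1$ vertices.

We then give short proofs of their two upper bounds for lazy zombies, with the same capture times. Two lazy zombies win on every connected outerplanar graph, and $k$ lazy zombies win on every connected graph of treedepth $k$. In both cases they win from arbitrary starting positions.

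## 1 Introduction

In the game of cops and robber, due to Quilliot [10] and to Nowakowski and Winkler [8], a team of cops and a robber take turns moving along the edges of a graph $G$. The *cop number* $c(G)$ is the least number of cops that can force a capture. Aigner and Fromme proved that three cops suffice on planar graphs [1], and Clarke proved that two suffice on outerplanar graphs [4].

Fitzpatrick et al. [6] introduced the deterministic game of zombies and survivor, in which every pursuer must move closer to the evader on every turn. The corresponding parameter is the *zombie number* $z(G)$. They asked how large $z(G)/c(G)$ can be. Offner and Ojakian showed that this ratio is unbounded [9], and Bartier et al. showed that it can be $\Omega(\log n)$ on outerplanar graphs with $n$ vertices [2]. Bose, De Carufel and Shermer [3] obtained the optimal order $\Omega(n)$, again on outerplanar graphs.

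The last paper also studies *lazy zombies*, which may either move closer or stay where they are. The *universal lazy zombie number* $u_L(G)$ is the least number of lazy zombies that win from every initial placement. It is shown there that $u_L(G)$ is at most 2 on outerplanar graphs, and at most the treedepth in general.

### 1.1 Contributions

We reprove the linear lower bound of [3], and also the two upper bounds that fill the rest of that paper's summary table. No result of [3] is used. Table 1 compares the proofs.

| Result | Proof in [3] | Proof here |
|---|---|---|
| outerplanar graphs with $23k+1$ vertices and $z\ge k$ | Thm. 1: ten arrival times followed through nine diagrams | Thm. 1: a girth lemma and two cases |
| $u_L\le 2$ on outerplanar graphs | Thm. 6, Cor. 1: outer circuit, null chords, case analysis of chord positions | Thm. 4, Cor. 1: a territory has at most two exits |
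| $u_L\le$ treedepth | Lem. 1, Thms. 7 and 8: cut decompositions, reassignment of zombies, tree compression | Thm. 5: one zombie per level |

Table 1: The three results. Numbering for [3] follows its arXiv version.

In Theorem 1, the graph and the survivor's opening are those of [3], so only the analysis is simpler. Gathering the zombies behind the survivor is a tactic common to [2, 3, 9], and the case $h=2$ of Lemma 1 appears in work of Davila [5].

In Section 4, shrinking the survivor's territory while one pursuer stands guard is the plan of [3, 4]. We define the territory as in the Gyárfás path argument, which Sivaraman applied to cops and robber [11]. This makes an embedding unnecessary.

In Section 5, we keep the idea from [3] that a lazy zombie can approach a vertex whenever the survivor stands on it. We combine it with the centered colouring property of treedepth [7].

We do not revisit the results of [3] on maximum degree 3, visibility graphs or clique covers.

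## 2 Preliminaries and Notation

Graphs are finite, simple and connected, with $n\ge2$ vertices. We write $d(u,v)$ for distance and $\delta$ for the diameter. A *geodesic* is a shortest path. For a vertex set $A$, the set $N[A]$ consists of $A$ and its neighbours, and $N(A)=N[A]\setminus A$. A vertex set is *connected* if it induces a connected subgraph. A walk is *non-backtracking* if it never uses the same edge twice in a row. We use the standard fact that outerplanar graphs have neither $K_{2,3}$ nor $K_4$ as a minor.

In round 0 the zombies are placed, and then the survivor is. In each later round the zombies move first, and then the survivor moves to a neighbour or waits. A zombie moves along the first edge of a geodesic to the survivor, and may choose the geodesic. The survivor is caught when it shares a vertex with a zombie. *Time $t$* means the end of round $t$.

## 3 Outerplanar Graphs Can Require Linearly Many Zombies

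Suppose that $G$ has no cycle of length at most $2h$, and that the survivor follows a fixed infinite non-backtracking walk, one edge per round. We say that a zombie *trails* at time $t$ if there is then a path from it to the survivor, of length between 2 and $h$, whose last edge is not the survivor's next edge.

**Lemma 1.** *A zombie that trails at some time never catches the survivor afterwards.*

*Proof.* A path of length at most $h$ is the only geodesic between its ends, since a different geodesic would give a cycle of length at most $2h$. So the zombie must take the first edge of its path, which does not bring it to the survivor. Delete this edge and append the survivor's next edge. The result is a non-backtracking walk of the same length. It is too short to contain a cycle, so it is a path, and the zombie still trails. □

**Theorem 1.** *For every integer $k\ge2$, some connected outerplanar graph $G_k$ on $23k+1$ vertices has $z(G_k)\ge k$.*

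*Proof.* Let $H$ be the 24-cycle $v_0v_1\cdots v_{23}$ with the chord $v_9v_{21}$, which splits it into two 13-cycles. Form $G_k$ by gluing $k$ copies of $H$ at $v_0$. This graph is outerplanar and has girth 13, so we may take $h=6$. Each vertex of $H$ is on a 13-cycle through $v_{21}$, and hence within distance $6+3=9$ of $v_0$.

Against fewer than $k$ zombies, the survivor picks a copy of $H$ with no zombie in $H-v_0$. It starts at $v_2$ and runs around the 24-cycle forever, standing on $v_{t+2}$ at time $t$ (indices modulo 24). Consider a zombie that starts at distance $r\le9$ from $v_0$.

- If $r\le4$, its path to $v_0$ followed by $v_0v_1v_2$ has length $r+2\in[2,6]$. It trails at time 0.

- If $r\ge5$, it spends rounds 1 to 5 approaching $v_0$. In rounds 6 and 7 it aims at $v_7$ and $v_8$. The only geodesics from $v_0$ to these vertices run along $v_0v_{23}v_{22}v_{21}v_9v_8v_7$, because this path has length 6. So its first seven moves follow a path of length $r+4$ that reaches $v_9$ by the chord, and it gets no further than $v_{22}$. At time 7 the survivor is on $v_9$, heading for $v_{10}$, and the rest of the zombie's path has length $r-3\in[2,6]$. It trails at time 7.

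By Lemma 1, the survivor is never caught. □

Since $c(G_k)\le2$ by [4], we have $z(G_k)/c(G_k)\ge(n-1)/46$. This is optimal up to a constant factor, as $n$ zombies always win.

Theorems 2 and 3 of [3] use two further gadgets to obtain 2-connected outerplanar graphs on $30k+1$ vertices and unrestricted graphs on $15k$ vertices. Lemma 1 gives smaller examples of both kinds.

**Theorem 2.** *For every integer $k\ge2$, some 2-connected outerplanar graph on $25k-1$ vertices has zombie number at least $k$.*

*Proof.* In $G_k$, for $1\le i<k$, join $v_{23}$ of copy $i$ to $v_1$ of copy $i+1$ by a new path of length 3, called link $i$. The result is a Hamiltonian cycle with non-crossing chords, so it is 2-connected and outerplanar. The ends of a link are at distance 2, so the geodesics between old vertices are unchanged. Thus a zombie on an old vertex moves as it would in $G_k$.

Against fewer than $k$ zombies, choose $i$ such that no zombie starts in copy $i$ minus $v_0$, or inside link $i$ if $i<k$. The survivor plays in copy $i$ as before. Only zombies that start inside links need to be checked.

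A zombie inside link $i-1$ follows that link to $v_1$ of copy $i$, arriving at time 1 or 2. A zombie inside any other link has all its geodesics to the survivor through $v_0$, where it arrives at time 2. In either case it trails on arrival. □

**Theorem 3.** *For every integer $k\ge2$, some connected planar graph on $10k+1$ vertices has zombie number at least $k$.*

*Proof.* Take a wheel with five spokes, subdivide each spoke once, and glue $k$ copies at the hub. The girth is 5, so we may take $h=2$. Against fewer than $k$ zombies, the survivor runs around the rim of a copy that has no zombie off the hub. A zombie can enter this copy only from the hub, and a zombie on the hub trails along a spoke. □

## 4 Two Lazy Zombies Win on Outerplanar Graphs

In this section $G$ is outerplanar, and a zombie adjacent to the survivor always captures it.

A *territory* is the vertex set $C$ of a component of $G-N[Z]$, for some non-empty connected set $Z$. Its *exits* are the vertices of $N(C)$, all of which lie in $N(Z)$. Three exits would form a $K_{2,3}$ minor with $Z$ and $C$. Hence *every territory has one or two exits.*

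Two zombies *hold* $C$ if the survivor is in $C$, neither zombie is in $N[C]$, and every exit is adjacent to a zombie.

**Lemma 2.** *If, at the end of a round, two lazy zombies at distance $\Delta$ from each other hold a territory $C$, then they can win within $2|C|+\Delta$ further rounds.*

*Proof.* We use induction on $|C|$. We first bring one zombie to an exit, while the other waits next to the remaining exit, if there is one. If this takes $t$ rounds and leaves the zombies at distance $\Delta'\ge1$, we will have
$$t+\Delta'\le\Delta+2. \tag{1}$$

- *Neither zombie is adjacent to all exits.* Then there are two exits, each adjacent to its own zombie. Choose an exit nearest to the survivor, and move its zombie onto it. This is legal, since every path from that zombie to the survivor meets an exit. Here $t=1$ and $\Delta'\le\Delta+1$.

- *One zombie, on a vertex $x$, is adjacent to all exits.* It waits, and catches the survivor if the survivor leaves $C$. If the other zombie is not on $x$, let $D$ be its component in $G-N[C]-x$. Two exits adjacent to $D$ would form a $K_{2,3}$ minor with $\{x\}$, $C$ and $D$. So $N(D)\subseteq\{x,b\}$ for some exit $b$.

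  While this zombie is in $D$, its geodesics to the survivor meet $\{x,b\}$. As $xb$ is an edge, one of them passes through a member of $\{x,b\}$ nearest to the zombie. The zombie can therefore approach this set at every move, and reach it within $\Delta$ moves. From $x$, any geodesic to the survivor begins with a step to an exit. Here $t\le\Delta+1$ and $\Delta'=1$.

If the survivor is caught during these moves or in the next round, we have used at most $\Delta+2\le2|C|+\Delta$ rounds. Otherwise, let $a$ be the exit that was reached. After the $t$ rounds the survivor is in $C\setminus N[a]$. Its component $C'$ in $G-N[Z\cup\{a\}]$ is a territory, and $C'\subsetneq C$ because $a$ has a neighbour in $C$.

An exit of $C'$ either lies in $C$, and is then adjacent to $a$, or is the other exit of $C$. Neither zombie is in $N[C']$. So the zombies hold $C'$. By induction and (1), they need at most $t+2|C'|+\Delta'\le2|C|+\Delta$ rounds in total. □

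**Theorem 4.** *On a connected outerplanar graph, two lazy zombies that start on any common vertex win in fewer than $2n$ rounds.*

*Proof.* Call this vertex $x$. A survivor in $N[x]$ is caught by round 1. Otherwise the zombies hold its component of $G-N[x]$, and Lemma 2 applies with $\Delta=0$. □

**Corollary 1.** *Every connected outerplanar graph $G$ has $u_L(G)\le2$.*

*Proof.* One zombie waits on its starting vertex $g$ while the other chases the survivor. We show that they capture the survivor or come to hold a territory, at which point they switch to Lemma 2.

The chaser never needs to backtrack. Suppose that it moves from $x$ to $y$ without capturing, and that the survivor then goes from $s$ to $s'$. If returning to $x$ is legal, then
$$d(y,s')=1+d(x,s')\ge d(x,s)=d(y,s)+1.$$
So the rest of its old geodesic, followed by $ss'$, is also a geodesic, and it can use that one.

If the chaser reaches $g$, Theorem 4 applies. Otherwise, barring a capture, it eventually walks around a cycle $Q$ that avoids $g$. Let $D$ be the component of $G-V(Q)$ containing $g$. Three neighbours of $D$ on $Q$ would give a $K_4$ minor, and two non-consecutive ones a $K_{2,3}$ minor. Thus $Q$ has consecutive vertices $x^-,x,x^+$, in the direction of travel, with $N(D)\subseteq\{x^-,x\}$.

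Consider the time at which the chaser was about to move from $x$ to $x^+$. The rest of its geodesic avoided $x$ and its neighbour $x^-$, so the survivor was outside $D$. Since $N(D)\subseteq N[x]$, the survivor's component $C$ of $G-N[x]$ was disjoint from $N[D]$. Hence $g\notin N[C]$, and the zombies held $C$ at that time. □

## 5 Treedepth and Lazy Zombies

The *treedepth* $td(G)$ is the least number of levels of a rooted tree on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. We put the root on level 1.

In such a tree, every non-empty connected set $S$ of $G$ has exactly one vertex of smallest level. Indeed, let $v\in S$ have smallest level. An edge of $G[S]$ leaving the subtree of $v$ would end at a proper ancestor of $v$, so $S$ lies in that subtree.

**Theorem 5.** *Every connected graph $G$ has $u_L(G)\le td(G)$.*

*Proof.* Use one zombie for each level, with the following rule: *when the survivor is on level $i$, zombie $i$ steps towards it and the others wait.*

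Suppose that the survivor is never caught, and let $S$ be the set of vertices it occupies infinitely often. Eventually it stays in $S$, so $S$ is connected. Some $v\in S$ is therefore the only vertex of $S$ on its level. From then on, the zombie of that level moves only towards $v$, and does so infinitely often. This is impossible. □

The same rule gives the capture times of [3, Theorem 7], by the recurrence used there. Let $V(G)$ be partitioned into sets $C_x$ indexed by the nodes of a rooted tree. Assume that an edge joins $C_x$ to $C_y$ only if $x=y$ or one of these nodes is an ancestor of the other. Every cut decomposition in the sense of [3] is of this form.

Let $U_x$ be the union of the sets in the subtree of $x$, and put
$$load(x)=|C_x|+\max_y load(y),\qquad time(x)=\bigl(|C_x|(\delta-1)+1\bigr)\max_y time(y).$$
Here $y$ ranges over the children of $x$. At a leaf, the two maxima are 0 and 1 respectively.

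**Theorem 6.** *If the survivor stays in $U_x$, then $load(x)$ lazy zombies, placed anywhere in $G$, win within $time(x)$ rounds.*

*Proof.* Number the vertices of $C_x$ from 1. Going down the tree, continue the numbering in each child from where its parent stopped. This uses $load(x)$ numbers, and a number used in $C_y$ occurs only once in $U_y$. Apply the rule above with numbers in place of levels.

Fix a node $y$ in the subtree of $x$. We show by induction that a run of consecutive rounds without capture, each starting with the survivor in $U_y$, has length less than $time(y)$.

During the run, the zombie for $v\in C_y$ moves only towards $v$, so at most $\delta-1$ rounds start with the survivor on $v$. Thus $m\le|C_y|(\delta-1)$ rounds start in $C_y$. Removing them leaves at most $m+1$ runs, each confined to $U_w$ for a single child $w$ of $y$. With $M=\max_w time(w)$, the total length is at most
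$$m+(m+1)(M-1)=(m+1)M-1<time(y).$$
Taking $y=x$ completes the proof. □

With singleton sets, Theorem 6 shows that the zombies of Theorem 5 win within $\delta^{td(G)}$ rounds. The bounds of [3] for treewidth, planarity, genus and excluded minors follow from Theorems 5 and 6 by the same separator estimates as there.

## 6 Conclusion

The linear lower bound comes down to the fact that a zombie close behind the survivor stays behind it when there are no short cycles. The upper bounds come down to two exits per territory and one zombie per level.

Our planar examples spend 10 vertices per zombie, while the outerplanar ones spend 23. We do not know the best constant for either class.
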